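\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uh}{\upharpoonright}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Levelling relativized Chaitin's $\Omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, in $\ZF$, of Yu's theorem that
$\Omega_U:x\mapsto\Omega_U^x$ is neither constant nor injective on any
pointed set. One averaging argument yields both of Yu's strong forms of
non-injectivity: some fibre has a $\leq_h$-pointed subset, and some fibre
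contains two reals of the same Turing degree. The proof works directly from
the definition of a universal machine, without randomness or hyperarithmetic
theory. It also shows that $\Omega_U$ fails to be injective on each Turing
degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $S\subseteq 2^{<\omega}$ be a perfect tree and $P=[S]$ its set of paths.
We call $P$ \emph{pointed} if $S\leq_T y$ for all $y\in P$, and
\emph{$\leq_h$-pointed} if $S$ is hyperarithmetic in every $y\in P$.

The following dichotomy was proposed by Marks.

\begin{conjecture}[Marks; see \cite{Lutz}]\label{conj}
Under $\ZF+\DC+\AD$, every $f:2^\omega\to2^\omega$ is constant or injective
on some pointed set.
\end{conjecture}

The dichotomy holds for recursive functions (see \cite{LS}). Yu refuted it in
general by means of the halting probability
$\Omega_U^y=\sum_{U^y(\sigma)\downarrow}2^{-|\sigma|}$.

\begin{theorem}[Yu {\cite[Theorems 3.1 and 3.2]{Yu}}]\label{main}
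Assume $\ZF$. Let $U$ be a universal prefix-free machine and $P$ a pointed
set.
\begin{enumerate}
\item For some $z\in P$, the set $\{y\in P\mid\Omega_U^y=\Omega_U^z\}$ has a
$\leq_h$-pointed subset.
\item There are distinct $z_0\equiv_T z_1$ in $P$ with
$\Omega_U^{z_0}=\Omega_U^{z_1}$.
\item $\Omega_U$ is not constant on $P$.
\end{enumerate}
In particular, Conjecture \ref{conj} fails for $\Omega_U$.
\end{theorem}

Yu derives (1) from $\Pi^1_1$-randomness, a theorem of Sacks on
$\omega_1^x$ for random $x$, and Martin's solution of Friedman's conjecture
\cite{Martin}. He proves (2) separately, by adapting to pointed sets the
result of Downey, Hirschfeldt, Miller and Nies \cite{DHMN} that $\Omega_U$
has a fibre of positive measure. That argument minimizes $\Omega_U$ over a
closed class of random oracles, and uses the randomness of $\Omega_U^y$ and
the theorems of van Lambalgen and Ku\v{c}era.

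Our aim is to prove Theorem \ref{main} with none of these tools. Like
\cite{DHMN} and \cite{Yu}, we pass through a fibre of positive measure, but
we make the values equal by hand. Universality lets us add to $\Omega_U^y$
any amount up to a fixed $\eps$, while we watch the rest of the sum grow.
Among the oracles that have not used up this allowance, we keep raising the
lowest ones, of total measure $\eps/4$, to a common level. The level never
exceeds $2$, so the average oracle spends at most $\eps/2$, and we never run
out of oracles. In the limit $\Omega_U$ is constant on a closed set of
positive measure. Both (1) and (2) can be read off from that set.

The paper is arranged as follows. This section ends with two standard facts,
which we prove. Section 2 contains the levelling argument, which to our
knowledge is new, and Section 3 deduces Theorem \ref{main}. The last two
sections are supplements. They treat single Turing degrees, and give short
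proofs of Yu's results on degree invariance and under $\AD$.

\subsection{Set theory}
Except in the last section we work in $\ZF$. We write $[\sigma]$ for the set
of reals extending $\sigma$, and $\mu$ for the fair-coin measure. Theorem
\ref{main} needs $\mu$ only on closed sets, and the Baire category theorem
only for closed subsets of $2^\omega$. Neither requires choice.

A \emph{step function} is a function from $2^\omega$ to the dyadic rationals
that depends on finitely many bits. It is given by a finite table, and its
integral is a finite sum.

\subsection{Recursion theory}
Let $\{\Phi_e\}_{e\in\omega}$ list the recursive functionals. The first fact
is a form of the theorem of Jockusch and Simpson \cite{JS} that pointed sets
have uniformly pointed subsets.

\begin{lemma}\label{embed}
Let $P=[S]$ be pointed. There is an $S$-recursive map $h:2^{<\omega}\to S$,
with $h(\sigma0)$ and $h(\sigma1)$ always incompatible extensions of
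$h(\sigma)$, such that a single functional computes $S\oplus x$ from
$h(x)=\bigcup_n h(x\uh n)$ for all $x\in 2^\omega$. In particular
$h(x)\equiv_T S\oplus x$.
\end{lemma}

\begin{proof}
By Baire category, some set $\{y\in P\mid\Phi_e^y=S\}$ is dense in
$P\cap[\nu]$ for some $\nu\in S$. Put $h(\emptyset)=\nu$. Given $h(\sigma)$,
search for two incompatible extensions in $S$ from each of which $\Phi_e$
correctly computes the first $|\sigma|+1$ bits of $S$. They exist by density,
since $S$ is perfect. Then $\Phi_e^{h(x)}=S$, and with $S$ we can decode $x$
from $h(x)$.
\end{proof}

\subsection{Prefix-free machines}
A prefix-free machine is an oracle machine whose domain is prefix-free for
every oracle. As in \cite{DHMN,Yu}, such a machine $U$ is \emph{universal} if
it codes every prefix-free machine $N$, that is, there is a string $\tau$
with $U^y(\tau\sigma)\simeq N^y(\sigma)$ for all $y$ and $\sigma$. Note that
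$\Omega_U^y\not\leq_T y$. Otherwise $y$ would compute the domain of $U^y$,
and hence $y'$.

The second fact is the familiar use of the recursion theorem to reserve a
share of $\Omega_U$ (see \cite{DH} for such arguments).

\begin{lemma}\label{share}
Let $U$ be universal, and let $q^y(\rho,s)$ be a partial recursive functional
with dyadic values. There is a string $\rho$ such that, for every $y$ for
which
\[
0=q^y(\rho,0)\leq q^y(\rho,1)\leq\cdots\leq2^{-|\rho|}
\]
are all defined, the programs extending $\rho$ contribute exactly
$\lim_s q^y(\rho,s)$ to $\Omega_U^y$.
\end{lemma}

\begin{proof}
For each $\rho$, let $M_\rho^y$ compute the numbers
$a_s=2^{|\rho|}q^y(\rho,s)$ in turn, as long as the displayed conditions
hold. It cuts each $[a_s,a_{s+1})$ into finitely many intervals
$[0.\sigma,\,0.\sigma+2^{-|\sigma|})$ and halts on these $\sigma$. The
intervals are disjoint, so $M_\rho$ is prefix-free. For $y$ as in the
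statement, its halting probability is $\lim_s a_s$.

Write $\bar\tau=1^{|\tau|}0\tau$, and define a prefix-free machine by
$N^y(\bar\tau\sigma)\simeq M^y_{\tau\bar\tau}(\sigma)$ for all $\tau,\sigma$.
If $\tau$ codes $N$ in $U$ and $\rho=\tau\bar\tau$, then
$U^y(\rho\sigma)\simeq M_\rho^y(\sigma)$.
\end{proof}

\section{A levelling principle and its application}

In the next lemma, $b_s$ is the part of the sum that we watch, $p_s$ is the
part that we add, and $r_s$ is the common level.

\begin{lemma}\label{level}
Let $0\leq b_0\leq b_1\leq\cdots\leq1$ be step functions, and let
$\eps\in(0,1]$ be dyadic. Uniformly in these data, one can compute step
functions $0=p_0\leq p_1\leq\cdots\leq\eps$ and dyadic rationals
$0=r_0\leq r_1\leq\cdots\leq2$ such that, for $r=\lim_s r_s$, the closed set
\[
F=\{x\mid\forall s\ (r_s\leq b_s(x)+p_s(x)\leq r)\}
\]
has measure at least $\eps/4$.
\end{lemma}

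\begin{proof}
Put $\delta=\eps/4$ and $C_s=\{x\mid p_s(x)<\eps\}$. We maintain two
conditions, both trivial for $s=0$:
\[
\text{(a)}\quad b_s+p_s\geq r_s\ \text{ on }C_s,
\qquad\qquad
\text{(b)}\quad \int p_s\,d\mu\leq\delta r_s.
\]
By (b), the complement of $C_s$ has measure at most $2\delta/\eps=1/2$, so
$\mu(C_s)\geq\delta$. Let $r_{s+1}$ be the least number for which
\[
E_s=\{x\in C_s\mid b_s(x)+p_s(x)\leq r_{s+1}\}
\]
has measure at least $\delta$. It is one of the finitely many values of
$b_s+p_s$ on $C_s$, so $r_s\leq r_{s+1}\leq2$. Raise every point to this
level, as far as its allowance permits:
\[
p_{s+1}=\min\bigl\{\eps,\ \max\{p_s,\ r_{s+1}-b_s\}\bigr\}.
\]
On $C_{s+1}$ we have $b_s+p_{s+1}\geq r_{s+1}$, so (a) persists. If
$p_{s+1}(x)>p_s(x)$, then $x\in C_s$ and $b_s(x)+p_s(x)<r_{s+1}$. By the
minimality of $r_{s+1}$, such $x$ form a set of measure less than $\delta$.
By (a), each of them gains at most $r_{s+1}-r_s$. So (b) persists.

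Finally, $F$ is the decreasing intersection of the clopen sets
\[
F_n=\{x\mid\forall s\leq n\ (r_s\leq b_s(x)+p_s(x)\leq r)\}.
\]
If $x\in E_n$ and $s\leq n$, then $x\in C_s$, and so
\[
r_s\leq b_s(x)+p_s(x)\leq b_n(x)+p_n(x)\leq r_{n+1}\leq r.
\]
Thus $F_n\supseteq E_n$ for all $n$, and $\mu(F)\geq\delta$.
\end{proof}

\begin{theorem}\label{fibre}
Let $U$ be universal, and let $S$ and $h$ be as in Lemma \ref{embed}. Then
$x\mapsto\Omega_U^{h(x)}$ is constant on a closed set $F$ of positive
measure. Moreover, $F$ is the intersection of a decreasing sequence
$\{F_n\}_{n\in\omega}$ of clopen sets that is arithmetical in $S$.
\end{theorem}

\begin{proof}
Given a string $\rho$, let $b_s(x)$ be the sum of $2^{-|\sigma|}$ over those
$\sigma$ of length at most $s$ that do not extend $\rho$ and on which
$U^{h(x)}$ halts within $s$ steps. These are step functions, computable from
$S$ uniformly in $\rho$ and $s$. Apply Lemma \ref{level} to them with
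$\eps=2^{-|\rho|}$.

Since $h(x)$ uniformly computes $S\oplus x$, there is a partial recursive
functional $q$ with $q^{h(x)}(\rho,s)=p_s(x)$ for all $\rho$, $s$ and $x$.
Fix the string $\rho$ given by Lemma \ref{share}. Then
\[
\Omega_U^{h(x)}=\lim_s\,\bigl(b_s(x)+p_s(x)\bigr)
\]
for every $x$, and on $F$ this limit is $r$. The sequences $b_s$, $p_s$ and
$r_s$ are $S$-recursive, so the sequence of sets $F_n$ is arithmetical in
$S$.
\end{proof}

\section{The counterexample in $\ZF$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P=[S]$, and take $h$ and $F$ from Lemma \ref{embed} and Theorem
\ref{fibre}. So $\Omega_U$ is constant on $h(F)\subseteq P$.

(1) Consider the tree
\[
T=\{\sigma\mid\mu(F\cap[\sigma])>0\}
 =\{\sigma\mid\exists k\,\forall n\ \mu(F_n\cap[\sigma])\geq2^{-k}\}.
\]
It is nonempty and arithmetical in $S$. It is perfect since $\mu$ has no
atoms, and $[T]\subseteq F$ since $F$ is closed. The initial segments of the
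strings $h(\sigma)$, $\sigma\in T$, form a perfect tree $R$, also
arithmetical in $S$, with $[R]=h([T])\subseteq h(F)$. Every $y\in[R]$
computes $S$, so $R$ is arithmetical in $y$. Hence $[R]$ is $\leq_h$-pointed,
and any $z\in[R]$ will do.

(2) Choose $k$ with $2^k\mu(F)>1$. Flipping a fixed subset of the first $k$
bits preserves measure, so two of the $2^k$ resulting copies of $F$ meet,
even in positive measure. Thus $F$ contains distinct $x_0,x_1$ that differ in
finitely many bits. Then $z_0=h(x_0)$ and $z_1=h(x_1)$ are distinct, and both
have the degree of $S\oplus x_0$.

(3) We argue as in \cite{Yu}. If $\Omega_U$ had constant value $c$ on $P$,
then for $x\geq_T c$ the oracle $h(x)$ would compute $\Omega_U^{h(x)}$, which
is impossible.
\end{proof}

Note that the set $[R]$ is pointed even for arithmetical reducibility.

\begin{remark}
Weaker notions of universality reduce to the one used here. Suppose only that
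$U$ is a prefix-free machine and that $\Omega_U^y$ is Martin-L\"of random
relative to $y$ for all $y$. By \cite{DHMN}, a real in $(0,1)$ that is
left-r.e.\ and random relative to $y$ equals $\Omega_W^y$ for some universal
$W$. So the countably many $\Pi^0_2(S)$ sets
$\{y\in P\mid\Phi_e^y=S\wedge\Omega_U^y=\Omega_W^y\}$, with $W$ universal,
cover $P$. One of them is somewhere dense. The proof of Lemma \ref{embed}
puts the range of $h$ inside it, by entering its $n$-th open set at level
$n+1$. Now apply Theorem \ref{fibre} to $W$.
\end{remark}

\section{On Turing degrees and degree invariance}

Using Borel determinacy, Yu showed that $\Omega_U$ fails to be injective on
each degree in some upper cone \cite[Corollary 4.3]{Yu}. Levelling gives this
for all degrees. For example, there are always two different finite sets with
the same halting probability.

\begin{proposition}
For every universal $U$ there is a number $k$ such that, for every real $w$,
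two distinct strings $\eta,\theta$ of length $k$ satisfy
$\Omega_U^{\eta w}=\Omega_U^{\theta w}$.
\end{proposition}

\begin{proof}
Given $\rho$ and $w$, put $k=|\rho|+3$, and define $b_s$, $p_s$ and $F$ as in
the proof of Theorem \ref{fibre}, with the concatenation $(x\uh k)w$ in place
of $h(x)$. Then $b_s(x)$, $p_s(x)$ and membership of $x$ in $F$ depend only
on $x\uh k$. Given $\rho$, the oracle $(x\uh k)w$ uniformly computes $w$ and
$x\uh k$, and hence $p_s(x)$. So Lemma \ref{share} gives a single $\rho$ such
that, for every $w$, the value $\Omega_U^{(x\uh k)w}$ is constant for
$x\in F$. As $\mu(F)\geq2^{-|\rho|-2}=2\cdot2^{-k}$, the set $F$ contains two
cylinders $[\eta]$ and $[\theta]$ of length $k$.
\end{proof}

Theorem \ref{fibre} also gives the failure of degree invariance on pointed
sets. The device of adding $x$ to the halting probability is taken from
\cite{DHMN} and \cite{Yu}.

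\begin{proposition}[Yu {\cite[Section 4]{Yu}}]
Let $U$ be universal and $P$ pointed. There are distinct
$z_0\equiv_T z_1\equiv_T z_2$ in $P$ such that
$\Omega_U^{z_0}=\Omega_U^{z_1}$, and this real is Turing incomparable with
$\Omega_U^{z_2}$.
\end{proposition}

\begin{proof}
Take $h$ and $F$ as before, and let $r$ be the value of $\Omega_U$ on $h(F)$.
Cutting intervals as in Lemma \ref{share} gives a prefix-free machine $L$
with $\Omega_L^{h(x)}=0.x$. Put $V^y(0\sigma)\simeq U^y(\sigma)$ and
$V^y(1\sigma)\simeq L^y(\sigma)$. Then $V$ is universal. By Theorem
\ref{fibre} for $V$, there are a real $t$ and a closed set $G$ of positive
measure on which $\Omega_U^{h(x)}=t-0.x$.

Since $r$ is not recursive, the reals that compute it form a null set
\cite{Sacks}. So $t-0.x$ is incomparable with $r$ for almost every $x$. The
set of $x$ with two distinct finite variants $x_0,x_1\in F$ has positive
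measure by the proof of Theorem \ref{main}(2), so it is conull by the
zero-one law. Choose $x\in G$ with both properties, and take $h(x_0)$,
$h(x_1)$ and $h(x)$.
\end{proof}

\section{The counterexamples under $\AD$}

Yu also showed that under $\AD$ the conjecture fails for every function
sending $x$ to an $x$-random real. His proof uses Solovay's uniformization
principle, but Fubini's theorem suffices. Recall that $\AD$ implies countable
choice for sets of reals, the regularity of $\omega_1$, and the measurability
of all sets of reals (see \cite{Jech}). The treatment of well-ordered unions
of null sets in (2) is classical and goes back to Sierpi\'nski.

\begin{theorem}[cf.\ Yu {\cite[Theorem 2.4]{Yu}}]
Assume $\ZF+\AD$. Let $f:2^\omega\to2^\omega$ be such that $f(x)$ is always
Martin-L\"of random relative to $x$.
\begin{enumerate}
\item The restriction of $f$ to any pointed set has an uncountable fibre.
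\item Let $\alpha(t)=\sup\{\omega_1^y\mid f(y)=t\}$, where $\omega_1^y$ is
the least ordinal with no $y$-recursive copy. Then $\alpha(f(x))=\omega_1$
for all $x$ in an upper cone.
\end{enumerate}
\end{theorem}

\begin{proof}
Every null set $B$ is covered by a Martin-L\"of test relative to some oracle,
so $f(x)\notin B$ for all $x$ in an upper cone.

(1) Take $h$ from Lemma \ref{embed}. By the observation just made, none of
the sets $D_a=\{f(h(a\oplus x))\mid x\in2^\omega\}$ is null. By Fubini's
theorem, some $t$ lies in $D_a$ for a non-null set of reals $a$. Different
$a$ give different preimages of $t$.

(2) Only countably many of the disjoint sets $\alpha^{-1}(\gamma)$,
$\gamma<\omega_1$, are non-null. Let $\beta<\omega_1$ bound their indices,
and put $B=\{t\mid\beta<\alpha(t)<\omega_1\}$. For each $u\in B$, the set
$\{t\in B\mid\alpha(t)\leq\alpha(u)\}$ is a countable union of null sets. So
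$\{(t,u)\in B^2\mid\alpha(t)\leq\alpha(u)\}$ is null. By symmetry $B^2$ is
null, and hence so is $B$. On an upper cone we therefore have both
$f(x)\notin B$ and $\alpha(f(x))\geq\omega_1^x>\beta$, which forces
$\alpha(f(x))=\omega_1$.
\end{proof}

\end{document}
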